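\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\wKa}{\widehat{K^{\mathrm{alg}}}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The size of the controlling graph]{The first radius of convergence of a
$p$-adic differential equation: a short proof of the bound on its controlling graph}
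\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a connection of rank $r$ on a projective Berkovich curve of genus
$g\ge1$. Poineau and Pulita showed that the controlling graph of its first radius
of convergence has at most $4(g-1)r\max(r-1,2)$ more vertices, and edges, than the
minimal skeleton. We give a short proof, valid in every residual characteristic,
which lowers this number to $4(g-1)r$. The required super-harmonicity inequality
is read off from the Taylor coefficients of the solutions in one local
coordinate. The connection is neither pushed forward nor decomposed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The solutions of a $p$-adic differential equation need not converge up to the
nearest singularity. Their radius of convergence is therefore an invariant of the
equation, and it defines a function on the Berkovich curve where the equation
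lives. This function is continuous \cite{CD,Bal}, and it is determined by its
values on a locally finite graph, the \emph{controlling graph}
\cite{Pul,PP2,Ked}. In \cite{PP4}, J.~Poineau and A.~Pulita proved that, on a
projective curve, the size of this graph is bounded uniformly over all equations
of a given rank. The purpose of this paper is to give a simpler proof of their
theorem.

Let $K$ be a complete ultrametric field of characteristic $0$, and let $X$ be the
analytification of a smooth, geometrically connected, projective $K$-curve of
genus $g\ge 1$. Let $S$ be a triangulation of $X$, with skeleton $\Gamma_S$, and
let $\Fs$ be a vector bundle of rank $r\ge1$ with connection on $X$. We write
$\Rc_{S,1}(-,\Fs)$ for its first radius of convergence and $\Gamma_{S,1}(\Fs)$ for
the controlling graph of that radius. Adding the break-points of the radius to the
vertices gives a subdivision $\Gamma^\lin_{S,1}(\Fs)$. The letters $v$ and $e$
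count vertices and edges.

\begin{thmintro}\label{thm:main}
If $S$ is minimal, then
\[
\begin{aligned}
e(\Gamma_{S,1}(\Fs))-e(\Gamma_S)&=v(\Gamma_{S,1}(\Fs))-v(\Gamma_S)
  \le 4(g-1)\,r,\\
e(\Gamma^\lin_{S,1}(\Fs))-e(\Gamma_S)&=v(\Gamma^\lin_{S,1}(\Fs))-v(\Gamma_S)
  \le 2(g-1)\,r\max(r-1,2).
\end{aligned}
\]
\end{thmintro}

This contains \cite[Theorem~1]{PP4}. The bound obtained in that paper, for both
graphs, is $4(g-1)\,r\max(r-1,2)$.

As in \cite{PP4}, the main step is an estimate for the Laplacian of the radius.
For $K$ algebraically closed, set
\[
\chi(x,S):=\begin{cases}
2-2g(x)-N_S(x)&\text{if }x\in\Gamma_S,\\
0&\text{if }x\notin\Gamma_S,
\end{cases}
\]
where $g(x)$ is the genus of $x$ and $N_S(x)$ is the number of branches of
$\Gamma_S$ out of $x$.

\begin{thmintro}\label{thm:sh}
Suppose that $K$ is algebraically closed and that $\chi(-,S)\le0$ on $X$. Then
\[
dd^c\log\Rc_{S,1}(x,\Fs)\le-\chi(x,S)\qquad\text{for all }x\in X.
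\]
\end{thmintro}

This inequality is known. On the skeleton, it first appeared in
\cite[Theorem~5.3.6]{Ked}. The proof in \cite{PP4} chooses a tamely ramified map
from the residual curve to the line, pushes $\Fs$ forward along a lift, and
applies the results of \cite{Pul} to the product of all the radii. It then returns
to the first radius through the Dwork--Robba decomposition. In residual
characteristic $2$ the existence of the tame map is a hypothesis, which
V.~Bojkovi\'c and Poineau \cite{BP} removed by means of M.~Temkin's ramification
theory.

Our proof uses none of these tools. At a point $x\in\Gamma_S$ of type~2, take any
function $t$ whose reduction satisfies $d\tilde t\ne0$, and expand the solutions
in powers of $t$. The radius of these expansions is super-harmonic by Hadamard's
formula. If $\Rc_{S,1}(x,\Fs)<1$, which is the only case that needs an argument,
then $t$ is injective on the disks of convergence at nearby points, however wildly
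$\tilde t$ ramifies. The two radii thus differ by the size of $dt$, and
Theorem~\ref{thm:sh} reduces to the fact that $d\tilde t$ has degree $2g(x)-2$.
Theorem~\ref{thm:main} follows by summing the inequality over the controlling
graph. This one sum replaces the successive counts on disks, annuli and curves of
\cite[Section~3]{PP4}.

The closest earlier argument is that of Poineau and Pulita in \cite{PPpot}. They
deduce super-harmonicity from Hadamard's formula, and find a derivation at $x$
that computes the radius outside finitely many branches. We borrow this strategy.
What we add is the comparison along the remaining branches,
formula~\eqref{eq:comparison}, which produces the term $\chi(x,S)$. Counting
branches by means of the Laplacian and a lower bound on non-zero slopes is also an
idea of \cite{PPpot}, and the weights we give to end-points and break-points are
those of \cite[Section~3.2]{PP4}. The reduction of differentials along a branch is
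used in the same way in the local Riemann--Hurwitz formula of
\cite[Section~4.5]{CTT}.

The only theorem on differential equations that we quote is the finiteness theorem
of \cite{PP2}, including its description of the slopes
(Theorem~\ref{thm:finite}). It makes the statement of Theorem~\ref{thm:main}
meaningful and is the starting point of \cite{PP4} as well. We do not revisit the
results of \cite{PP4} on higher radii or on non-projective curves.

\subsection*{Structure of the paper}
Section~\ref{sec:curves} recalls what we need about curves.
Theorem~\ref{thm:sh} is proved in Section~\ref{sec:sh}, and
Theorem~\ref{thm:main} in Section~\ref{sec:bounds}.

\subsection*{Notation}
The data $K,X,g,S,\Fs,r$ are fixed as above. A tilde denotes a residue field or a
reduction. We set $\bar X:=X_{\wKa}$ and write $\pi\colon\bar X\to X$ for the
projection, which is the quotient by $\mathrm{Gal}(K^{\mathrm{alg}}/K)$. The
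absolute value of a matrix is the largest absolute value of its entries.

\section{Curves and graphs}\label{sec:curves}

\subsection{Triangulations}

A \emph{virtual open disk} (resp.\ \emph{annulus}) is a connected space that
becomes over $\wKa$ a disjoint union of open disks (resp.\ of open annuli whose
orientations are respected by the Galois group). A \emph{triangulation} of $X$ is
a finite set $S$ of points of type 2 or 3 such that all components of $X-S$ are of
these two kinds. Its skeleton $\Gamma_S$ is the finite connected graph whose
vertices are the points of $S$ and whose edges are the skeletons of the annuli.
The components of $X-\Gamma_S$ are virtual open disks. The set
$\bar S:=\pi^{-1}(S)$ is a triangulation of $\bar X$, with skeleton
$\pi^{-1}(\Gamma_S)$.

For $K$ algebraically closed, we have the genus formula
$g=1-v(\Gamma_S)+e(\Gamma_S)+\sum_{x\in S}g(x)$ (see \cite[Section~4.3]{Ber} or
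\cite[5.2.6]{Duc}). Since $\chi(-,S)$ vanishes outside $S$ and
$\sum_{x\in S}N_S(x)=2e(\Gamma_S)$, it can be written
\begin{equation}\label{eq:genus}
\sum_{x\in X}\chi(x,S)=2-2g.
\end{equation}

The next lemma is standard. In it, $K$ is arbitrary.

\begin{lemma}\label{lem:minimal}
If $S$ is minimal, then $\chi(-,\bar S)\le0$ on $\bar X$.
\end{lemma}

\begin{proof}
Suppose that $\chi(x,\bar S)>0$. Then $x\in\bar S$ has genus $0$ and
$N_{\bar S}(x)\le1$. As $g\ge1$, the genus formula shows that $\Gamma_{\bar S}$ is
neither $\{x\}$ nor a single edge joining $x$ to a conjugate. So $x$ is an
end-point of $\Gamma_{\bar S}$, and its neighbor is not one of its conjugates. An
end-point of genus $0$ forms an open disk together with the annulus and the disks
adjacent to it (cf.\ \cite[5.2.2.3]{Duc}). The disks obtained in this way from the
conjugates of $x$ are disjoint. Hence $S-\{\pi(x)\}$ is a triangulation.
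\end{proof}

\subsection{Slopes and Laplacian}

Here $K$ is algebraically closed. Let $x\in X$ be a point not of type 1. A
\emph{branch} $b$ out of $x$ is a germ of segment starting at $x$. We parametrize
it by arc length as $s\mapsto x_b(s)$, with $x_b(0)=x$. If a real function $h$ is
affine on each branch and constant on almost all of them, we write $\partial_bh$
for its slope along $b$, and we set $dd^ch(x):=\sum_b\partial_bh$.

Suppose now that the valuation of $K$ is non-trivial. Let $U$ be an open
neighborhood of $x$. We use three classical facts, for which we refer to
\cite{BPR}, in particular to its Section~2 and Theorem~5.15.

\begin{enumerate}
\item[(C1)] Almost every branch points into an open disk contained in $U$ with
boundary $x$. For each branch $b$ there is $s_0>0$ such that
$s\mapsto\log|a(x_b(s))|$ is convex on $[0,s_0]$ for all $a\in\Os(U)$. (For small
$s>0$, the segment is locally the skeleton of an annulus in $U$.)

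\item[(C2)] If $a\in\Os_{X,x}$ and $a(x)\ne0$, then $dd^c\log|a|(x)=0$.

\item[(C3)] If $x$ has type 2, then $\widetilde{\Hs(x)}$ is the function field of
a smooth projective $\tilde K$-curve $\Cs_x$ of genus $g(x)$. The closed points of
$\Cs_x$ correspond to the branches out of $x$, and
$\partial_b\log|a|=-\ord_b(\tilde a)$ whenever $|a(x)|=1$. Any $z\in\Os_{X,x}$
lifting a uniformizer at $b$ is a coordinate on a small open annulus
$\{e^{-s_0}<|z|<1\}$ whose skeleton represents $b$, and $|z(x_b(s))|=e^{-s}$.
\end{enumerate}

In \cite{BPR} the slope formulas are stated for rational functions. They extend to
$a\in\Os_{X,x}$ by choosing a rational $a'$ with $|(a-a')(x)|<|a(x)|$, an
inequality which persists near $x$.

\begin{lemma}\label{lem:dt}
Let $x$, $b$ and $z$ be as in \textup{(C3)}. Let $t\in\Os_{X,x}$ satisfy
$|t(x)|=1$ and $d\tilde t\ne0$. Then, for all small $s\ge0$,
\[
\Bigl|\frac{dt}{dz}(x_b(s))\Bigr|=e^{-s\ord_b(d\tilde t)}.
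\]
\end{lemma}

\begin{proof}
Each $a\in\Os_{X,x}$ has a Laurent expansion $\sum a_kz^k$ on a small annulus
along $b$. Letting $s\to0$ in $|a(x_b(s))|=\max_k|a_k|e^{-ks}$ gives
$|a(x)|=\sup_k|a_k|$. Reduction of the coefficients therefore defines a
$\tilde K(\tilde z)$-embedding of $\widetilde{\Hs(x)}$ into
$\tilde K(\!(\tilde z)\!)$. It commutes with $d/d\tilde z$, because
$\widetilde{\Hs(x)}$ is finite and separable over $\tilde K(\tilde z)$.
Differentiating the expansion of $t$ term by term, we see that $dt/dz$ reduces to
$d\tilde t/d\tilde z$. This function is non-zero, of order $\ord_b(d\tilde t)$ at
$b$, and (C3) applies.
\end{proof}

\section{Super-harmonicity of the first radius}\label{sec:sh}

\subsection{The first radius and its behavior}

Let $y\in X$. Choose a complete algebraically closed extension $L$ of $K$ and a
point $\hat y\in X(L)$ above $y$. The triangulation lifts canonically to a
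triangulation $S_L$ of $X_L$. The component of $X_L-\Gamma_{S_L}$ containing
$\hat y$ is an open disk, denoted by $D(y,S)$.

\begin{definition}[\cite{Bal,PP2,PP4}]
The \emph{disk of convergence} $D_y$ is the largest open disk in $D(y,S)$ centered
at $\hat y$ on which $\Fs$ has $r$ independent horizontal sections. The
\emph{first radius}
\[
\Rc(y):=\Rc_{S,1}(y,\Fs)\in\mathopen]0,1]
\]
is the radius of $D_y$ divided by that of $D(y,S)$. The \emph{controlling graph}
$\Gamma:=\Gamma_{S,1}(\Fs)$ is the complement of the union of the virtual open
disks in $X-\Gamma_S$ on which $\Rc$ is constant.
\end{definition}

The number $\Rc(y)$ does not depend on $L$, on $\hat y$ or on the coordinate of
the disk, and it is invariant under extension of scalars. Throughout, we set
\[
f:=-\log\Rc\ge0.
\]

\begin{theorem}[{\cite[Theorem~3.6]{PP2}}]\label{thm:finite}
The function $f$ is continuous and factors through the retraction of $X$ onto some
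finite subgraph. On this subgraph it is piecewise affine, with slopes in
$\bigcup_{1\le j\le r}\frac1j\mathbb Z$.
\end{theorem}

By definition, $\Gamma$ is closed and contains the segment joining any of its
points to $\Gamma_S$. The theorem thus shows that $\Gamma$ is obtained by
attaching finitely many finite trees to $\Gamma_S$, and that $f$ factors through
the retraction onto $\Gamma$. If $y$ is $K$-rational, then $f$ is constant on
$D_y$. In this case $y\notin\Gamma$, and we set $dd^cf(y):=0$.

\medskip
\emph{In the rest of Section~\ref{sec:sh}, the field $K$ is algebraically closed
and $\chi(-,S)\le0$.} We have to prove that $dd^cf(x)\ge\chi(x,S)$ for all $x$.

If $K$ is trivially valued, then $\Gamma_S$ is a single point and its complement
is a union of open unit disks. Every formal series over $K$ converges on such a
disk. So $f=0$, and there is nothing to prove. \emph{We therefore assume that the
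valuation is non-trivial.}

\subsection{Taylor coefficients}\label{sec:taylor}

Let $U\subseteq X$ be an open set on which $\Fs$ is free, and let $t\in\Os(U)$ be
such that $dt$ generates $\Omega^1_U$. In a basis of $\Fs_{|U}$, horizontal
sections are the solutions of a system $dY/dt=GY$, with $G\in M_r(\Os(U))$. Define
$A_n\in M_r(\Os(U))$ and $u\colon U\to[-\infty,+\infty]$ by
\[
A_0=\mathrm{Id},\qquad (n+1)A_{n+1}=\frac{dA_n}{dt}+A_nG,\qquad
u(y):=\limsup_{n\to\infty}\frac1n\log|A_n(y)|.
\]

\begin{lemma}\label{lem:taylor}
Let $y\in U$. Suppose that there is an open disk $E$, with
$D_y\subsetneq E\subseteq D(y,S)\cap U_L$, which $t$ maps isomorphically onto an
open disk of the affine line. Then $t(D_y)$ has radius $e^{-u(y)}$.
\end{lemma}

\begin{proof}
In the coordinate $t$ of $E$, the fundamental solution at $\hat y$ is
$\sum_nA_n(\hat y)(t-t(\hat y))^n$. It converges on $D_y$ and on no larger
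sub-disk of $E$. Hadamard's formula gives the result.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $x\in U$ be a point not of type 1. Suppose that there are a real number $c$
and real numbers $\sigma_b$, almost all zero, such that, for each branch $b$ out
of $x$,
\begin{equation}\label{eq:affine}
u(x_b(s))=c+\sigma_bs\qquad\text{for all small }s>0.
\end{equation}
Then $\sum_b\sigma_b\ge0$.
\end{lemma}

\begin{proof}
By (C1), there is a finite non-empty set $B$ of branches such that each
$b\notin B$ has $\sigma_b=0$ and points into an open disk in $U$ with boundary
$x$. Fix $s>0$ so small that, for all $b\in B$, the convexity in (C1) holds on
$[0,s]$ and \eqref{eq:affine} holds on $\mathopen]0,s]$.

Let $a\in\Os(U)$ with $a(x)\ne0$. The maximum principle gives
$\partial_b\log|a|\le0$ for $b\notin B$. By convexity and (C2),
\[
\sum_{b\in B}\bigl(\log|a(x_b(s))|-\log|a(x)|\bigr)
\ge s\sum_{b\in B}\partial_b\log|a|\ge0.
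\]
Taking for $a$ an entry of $A_n$ of largest absolute value at $x$, we get
\[
\Card(B)\log|A_n(x)|\le\sum_{b\in B}\log|A_n(x_b(s))|,
\]
which is also true if $A_n(x)=0$. Divide by $n$ and take upper limits:
\[
\Card(B)\,u(x)\le\sum_{b\in B}u(x_b(s))=\Card(B)\,c+s\sum_b\sigma_b.
\]
It remains to check that $u(x)\ge c$. Fix $b\in B$. The functions $\log|A_n|$ are
convex along $b$, so $2u(x_b(s/2))\le u(x)+u(x_b(s))$. By \eqref{eq:affine}, this
is the required inequality.
\end{proof}

\subsection{Super-harmonicity: on the skeleton}

\begin{proposition}\label{prop:on}
If $x\in\Gamma_S$ and $\Rc(x)<1$, then $dd^cf(x)\ge\chi(x,S)$.
\end{proposition}

\begin{proof}
$\bullet$ \emph{Suppose that $x$ has type 2.}

Choose $t\in\Os_{X,x}$ with $|t(x)|=1$ and $d\tilde t\ne0$, for instance a lift of
a uniformizer at some point of $\Cs_x$. By Lemma~\ref{lem:dt}, the form $dt$ does
not vanish at $x$. So Section~\ref{sec:taylor} applies on a neighborhood $U$ of
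$x$. For each branch $b$ out of $x$, set $m_b:=\ord_b(d\tilde t)$. Set
$\varepsilon_b:=1$ if $b$ lies in $\Gamma_S$, and $\varepsilon_b:=0$ otherwise. We
claim that
\begin{equation}\label{eq:comparison}
u(x_b(s))=f(x_b(s))+(m_b+\varepsilon_b)\,s\qquad\text{for all small }s>0.
\end{equation}
Granting this, Lemma~\ref{lem:mean} with $c=f(x)$ yields
\[
0\le\sum_b(\partial_bf+m_b+\varepsilon_b)=dd^cf(x)+\bigl(2g(x)-2\bigr)+N_S(x),
\]
as desired.

To prove \eqref{eq:comparison}, fix $b$, a coordinate $z$ as in (C3) on a small
annulus contained in $U-S$, and a number $\theta$ with $\Rc(x)<\theta<1$. Let
$y=x_b(s)$, where $s>0$ is small enough that $\Rc(y)<\theta<e^{-s}$. Put
$w:=z-z(\hat y)$.

We first measure $D_y$ in the coordinate $w$. The disk $\{|w|<e^{-s}\}$ is a
component of the complement of the skeleton in the annulus over $L$, so it does
not depend on the choice of $z$. If $b$ lies in $\Gamma_S$, it is equal to
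$D(y,S)$. If not, $D(y,S)$ comes from the component of $X-\Gamma_S$ into which $b$
points. The point $y$ is at distance $s$ from the boundary of this component, so
$\{|w|<e^{-s}\}$ has relative radius $e^{-s}$ in $D(y,S)$. In both cases,
\begin{equation}\label{eq:Dy}
D_y=\{|w|<\Rc(y)e^{-\varepsilon_bs}\}\subsetneq E:=\{|w|<\theta\}.
\end{equation}

Next, expand $t=\sum_{k\ge0}\tau_kw^k$ on $\{|w|<e^{-s}\}$. On this disk
$|z|=e^{-s}$, hence $|t|\le|t(y)|$. Cauchy's inequalities give
$|\tau_k|\le|t(y)|e^{ks}$. Since $\theta e^s<1$, we obtain
\[
\sup_{k\ge2}|\tau_k|\theta^{k-1}\le|t(y)|\,e^{2s}\,\theta,
\qquad\text{while}\qquad|\tau_1|=e^{-m_bs}
\]
by Lemma~\ref{lem:dt}. As $s\to0$, the bound $|t(y)|e^{2s}\theta$ tends to
$\theta<1$ and $|\tau_1|$ tends to $1$. For small $s$, we thus have
$|\tau_k|\theta^k<|\tau_1|\theta$ for all $k\ge2$. Consequently $t$ maps $E$
isomorphically onto an open disk and multiplies radii by $|\tau_1|$. By
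\eqref{eq:Dy} and Lemma~\ref{lem:taylor},
\[
e^{-u(y)}=e^{-m_bs}\,\Rc(y)\,e^{-\varepsilon_bs},
\]
which is \eqref{eq:comparison}.

\medskip
$\bullet$ \emph{Suppose that $x$ has type 3.}

Since $\chi(x,S)\le0$, both branches out of $x$ lie in $\Gamma_S$, and
$\chi(x,S)=0$. Let $U$ be an open annulus around $x$, with skeleton
$U\cap\Gamma_S$, on which $\Fs$ is free. Let $t$ be its coordinate. For $y$ on the
skeleton of $U$, we have $D(y,S)=\{|t-t(\hat y)|<|t(y)|\}$. If $y$ is close to
$x$, then $\Rc(y)<1$, and Lemma~\ref{lem:taylor} with $E=D(y,S)$ gives
$u(y)=f(y)-\log|t(y)|$. Lemma~\ref{lem:mean} and (C2) now give $dd^cf(x)\ge0$.
\end{proof}

\begin{remark}
If $\tilde t$ is wildly ramified at $b$, then $t$ need not be injective on the
whole disk $\{|w|<e^{-s}\}$. The proof only needs injectivity on the smaller disk
$E$. This is why it requires no tameness hypothesis.
\end{remark}

\subsection{Super-harmonicity: outside the skeleton}

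\begin{proposition}\label{prop:off}
If $x\notin\Gamma_S$ and $\Rc(x)<1$, then $dd^cf(x)\ge0$.
\end{proposition}

\begin{proof}
We may suppose that $x$ is not of type 1. Write the component of $X-\Gamma_S$
containing $x$ as $\{|t|<\rho\}$. Choose $\rho'$ with
$\max(|t(x)|,\rho\Rc(x))<\rho'<\rho$. The ring of the closed disk
$\{|t|\le\rho'\}$ is principal, so $\Fs$ is free on $U:=\{|t|<\rho'\}$. For $y$
near $x$, the disk $D_y$ has radius $\rho\Rc(y)<\rho'$. Lemma~\ref{lem:taylor}
with $E=U_L$ gives $u=f-\log\rho$ near $x$, and Lemma~\ref{lem:mean} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sh}]
If $\Rc(x)=1$, then $f$ has a minimum at $x$, so $dd^cf(x)\ge0\ge\chi(x,S)$. If
$\Rc(x)<1$, use Proposition~\ref{prop:on} or Proposition~\ref{prop:off}.
\end{proof}

\section{Explicit bounds for the controlling graph}\label{sec:bounds}

\subsection{Marked graph structures}

We use the conventions of \cite[Section~3.1]{PP4}. The field $K$ is arbitrary.

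\begin{definition}
The \emph{vertices} of $\Gamma$ are the points of $S$, the points whose arity in
$\Gamma$ is not $2$, and the points where $\deg(x):=\Card\pi^{-1}(x)$ is not
locally constant on $\Gamma$. The graph $\Gamma^\lin:=\Gamma^\lin_{S,1}(\Fs)$ has
as further vertices the points where $f$ fails to be affine along $\Gamma$. In
both cases, the \emph{edges} are the components of the complement of the set of
vertices.
\end{definition}

Attaching trees and subdividing edges do not change the Euler characteristic
$v-e$. Hence
\begin{equation}\label{eq:euler}
e(\Gamma)-e(\Gamma_S)=v(\Gamma)-v(\Gamma_S),\qquad
e(\Gamma^\lin)-e(\Gamma_S)=v(\Gamma^\lin)-v(\Gamma_S),
\end{equation}
and it is enough to count the vertices outside $S$.

\subsection{Bounds over an algebraically closed field}

\begin{proposition}\label{prop:count}
Suppose that $K$ is algebraically closed and that $\chi(-,S)\le0$. Then
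\[
v(\Gamma)-v(\Gamma_S)\le4(g-1)\,r,\qquad
v(\Gamma^\lin)-v(\Gamma_S)\le2(g-1)\,r\max(r-1,2).
\]
\end{proposition}

\begin{proof}
For each vertex $x$ of $\Gamma^\lin$, set
\[
\mu(x):=dd^cf(x)-\chi(x,S).
\]
By Theorem~\ref{thm:sh}, we have $\mu(x)\ge0$. The function $f$ is constant on the
branches outside $\Gamma$, and each edge of $\Gamma^\lin$ contributes opposite
slopes at its two ends. So $\sum_xdd^cf(x)=0$, and \eqref{eq:genus} gives
\begin{equation}\label{eq:mass}
\sum_x\mu(x)=2g-2.
\end{equation}

Let $n_1$, $n_2$ and $n_3$ be the numbers of vertices of $\Gamma^\lin$ outside $S$
of arity $1$, $2$ and at least $3$ respectively. At such a vertex $x$, we have
$\mu(x)=dd^cf(x)$.

If $x$ has arity $1$, then $x\notin\Gamma_S$ and $\mu(x)=\partial_bf$, where $b$
is the branch pointing towards $\Gamma_S$. This slope is not zero. Otherwise, for
small $s$, the function $f$ would be constant on the open disk with boundary
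$x_b(s)$ that contains $x$, contradicting $x\in\Gamma$. By
Theorem~\ref{thm:finite}, it follows that $\mu(x)\ge1/r$.

If $x$ has arity $2$, then $f$ has a break at $x$, so $\mu(x)\ne0$. It is a sum of
two fractions with denominators at most $r$. Hence $\mu(x)\ge1/\kappa_r$, where
$\kappa_r:=\max(r(r-1),1)$.

From \eqref{eq:mass} we conclude that
\begin{equation}\label{eq:n1n2}
\frac{n_1}{r}+\frac{n_2}{\kappa_r}\le2g-2.
\end{equation}

The graph $\Gamma$ is built from $\Gamma_S$ by attaching $n_1$ segments in turn,
one for each end-point outside $\Gamma_S$. Each of them creates at most one new
point of arity at least $3$. Thus $n_3\le n_1$, and \eqref{eq:n1n2} yields
\[
\begin{aligned}
v(\Gamma)-v(\Gamma_S)&=n_1+n_3\le2n_1\le2r\,(2g-2),\\
v(\Gamma^\lin)-v(\Gamma_S)&=n_1+n_2+n_3\le2n_1+n_2\le\max(2r,\kappa_r)\,(2g-2).
\end{aligned}
\]
Finally, $\max(2r,\kappa_r)=r\max(r-1,2)$.
\end{proof}

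\subsection{Bounds over an arbitrary field}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bar\Gamma$ be the controlling graph on $\bar X$ relative to $\bar S$. The
radius is invariant under extension of scalars, and virtual open disks in
$X-\Gamma_S$ correspond to Galois orbits of open disks in
$\bar X-\Gamma_{\bar S}$. Hence $\bar\Gamma=\pi^{-1}(\Gamma)$. By
Lemma~\ref{lem:minimal}, Proposition~\ref{prop:count} applies to $\bar\Gamma$ and
$\bar\Gamma^\lin$.

The Galois group acts on $\bar\Gamma$ by isometries and permutes its edges. Let
$I$ be an edge. An element that stabilizes $I$ preserves its orientation. If
$I\subseteq\Gamma_{\bar S}$, this is part of the definition of a virtual annulus.
Otherwise, it holds because the direction towards $\Gamma_{\bar S}$ is preserved.
Since $I$ has finite length, such an element fixes $I$ pointwise.

Therefore $\pi$ maps $I$ isometrically onto a segment which is open in $\Gamma$
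and disjoint from $S$. On this segment $\deg$ is constant, equal to the number of
conjugates of $I$. So $\pi(I)$ contains no vertex of $\Gamma$. In other words,
every point above a vertex of $\Gamma$ is a vertex of $\bar\Gamma$, and
\[
v(\Gamma)-v(\Gamma_S)\le v(\bar\Gamma)-v(\Gamma_{\bar S})\le4(g-1)\,r.
\]
The same argument applies to an edge $I$ of $\bar\Gamma^\lin$, and $f$ is then
affine on $\pi(I)$. This gives
\[
v(\Gamma^\lin)-v(\Gamma_S)\le v(\bar\Gamma^\lin)-v(\Gamma_{\bar S})
\le2(g-1)\,r\max(r-1,2).
\]
The statements about edges follow from \eqref{eq:euler}.
\end{proof}

\end{document}
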